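\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{thm*}{Theorem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbf K}
\newcommand{\A}{\mathbf A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bB}{\mathbf B}
\newcommand{\g}{\mathfrak g}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\tE}{\widetilde E}
\newcommand{\tF}{\widetilde F}
\newcommand{\tf}{\tilde f}
\newcommand{\nat}{\natural}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}
\title{Symmetric crystals for symmetrizable Kac--Moody algebras}
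\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enomoto and Kashiwara conjectured that the module $V_\theta(\la)$, attached to
a symmetrizable Kac--Moody algebra with a fixed-point-free diagram involution
$\theta$, has a crystal basis and a global basis. We prove these conjectures in
full. The proof is algebraic and uses no perverse sheaves. We also show that the
hypothesis on $\theta$ cannot be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the theory of Lascoux--Leclerc--Thibon \cite{LLT} and Ariki \cite{A}, the
simple modules over affine Hecke algebras of type A are governed by the global
basis of $U_q^-(\g)$. In search of a counterpart in type B, Enomoto and Kashiwara
\cite{EK1,EK2} attached an algebra $\mathcal B_\theta(\g)$ to any symmetrizable
Kac--Moody algebra $\g$ with a diagram involution $\theta$, and a simple module
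$V_\theta(\la)$ to any $\theta$-invariant dominant integral weight $\la$. For
$\theta$ without fixed points they conjectured that $V_\theta(\la)$ has a crystal
basis and a global basis \cite[Conjectures 2.16 and 2.18]{EK2}. They proved this
for $\g=\mathfrak{gl}_\infty$ and $\la=0$ by means of a PBW basis. Another
construction of the bases in that case was given in \cite{P}.

For \emph{symmetric} Cartan matrices the conjectures are known. Enomoto \cite{E}
treated $\la=0$. Varagnolo and Vasserot \cite{VV} treated arbitrary $\la$, and
also established the relation with Hecke algebras. Both proofs use perverse
sheaves on spaces of representations of a quiver with involution. To our knowledge
the non-symmetric case has remained open. Moreover, the introduction of \cite{VV}
raises the problem of finding a completely algebraic proof.

In this paper we prove the two conjectures for every symmetrizable $\g$, by an
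algebraic argument. Write $\phi$ for the generator of $V_\theta(\la)$ and
$\tE_i,\tF_i$ for the modified root operators. Let $\A_0\subset\Q(q)$ be the local
ring at $q=0$. Let $L_\theta(\la)$ be the $\A_0$-span of the vectors
$\tF_{i_1}\cdots\tF_{i_l}\phi$, and $B_\theta(\la)$ the set of their classes modulo
$qL_\theta(\la)$. Let $V_\theta(\la)_\Z$ be the $\Z[q,q^{-1}]$-span of the vectors
$F_{i_1}^{(n_1)}\cdots F_{i_l}^{(n_l)}\phi$. Full definitions are in
\S\ref{sec:def}.

\begin{thm*}[Theorem \ref{thm:main}]
Let $\g$ be symmetrizable, $\theta$ a diagram involution without fixed points, and
$\la$ a $\theta$-invariant dominant integral weight.
\begin{enumerate}[\rm(i)]
\item The operators $\tE_i$ and $\tF_i$ preserve $L_\theta(\la)$, and
$B_\theta(\la)$ is a basis of $L_\theta(\la)/qL_\theta(\la)$. For
$b\in B_\theta(\la)$ we have $\tF_ib\in B_\theta(\la)$ and $\tE_i\tF_ib=b$. If
$\tE_ib\ne0$, then $\tE_ib\in B_\theta(\la)$ and $\tF_i\tE_ib=b$.
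\item Each $b\in B_\theta(\la)$ has a unique bar-invariant lift
$G(b)\in L_\theta(\la)\cap\Q V_\theta(\la)_\Z$. These lifts form an $\A_0$-basis of
$L_\theta(\la)$ and a $\Z[q,q^{-1}]$-basis of $V_\theta(\la)_\Z$, and
$(G(b),G(b'))\in\delta_{b,b'}+q\Z[[q]]$.
\item For all $i$ and $n$, the $G(b)$ with $\tE_i^nb\neq0$ form a
$\Z[q,q^{-1}]$-basis of $\sum_{m\ge n}F_i^{(m)}V_\theta(\la)_\Z$.
\end{enumerate}
\end{thm*}

The module $V_\theta(\la)$ is also defined when $\theta$ has fixed points. In that
generality the theorem is false, already in type $A_2$
(Proposition \ref{prop:fixed}).

The proof has two steps. The first is a gluing argument. Once a basis is known
below a given depth, each vertex $i$ supplies candidates for the basis at that
depth, and it suffices to compare the candidates supplied by two vertices $i$ and
$j$. If $j\ne\theta(i)$, the comparison follows from Kashiwara's theorem in rank
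two. This reduces the problem to a diagram consisting of one $\theta$-orbit
$\{i,\theta(i)\}$, with $\la=0$ (Theorem \ref{thm:glue}).

The second step is an induction on $a=-(\al_i^\vee,\al_{\theta(i)})$. The case
$a=0$ is immediate, and the case $a=1$ is contained in \cite{EK2}. For $a\ge2$ we
obtain the diagram by contracting two edges of a diagram with four vertices, to
which the first step applies. A determinant estimate (Lemma \ref{lem:cusp})
carries the basis through the contraction.

Several of the tools come from elsewhere. Almost orthonormal signed bases, and the
correction procedure in Lemma \ref{lem:ext}, are due to Lusztig
\cite[\S14.2, \S24.2]{L2}. Edge contraction for quantum groups was studied by Li
\cite{Li}. The decomposition in \S\ref{subsec:cusp} is modelled on the cuspidal
decompositions of Tingley--Webster \cite{TW} and McNamara--Tingley \cite{MT}.
Replacing a weight by an extra vertex, as in Corollary \ref{cor:frame}, is the
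usual framing device for quivers.

\section{Definitions and known results}\label{sec:def}

\subsection{The global basis of $U^-$}
Let $Q=\bigoplus_{i\in I}\Z\al_i$ carry a symmetric $\Z$-valued form with
$(\al_i,\al_i)\in2\Z_{>0}$ and $(\al_i^\vee,\al_j)\in\Z_{\le0}$ for $i\ne j$, where
$\al_i^\vee=2\al_i/(\al_i,\al_i)$. Put
\[
\K=\Q(q),\qquad \cZ=\Z[q,q^{-1}],\qquad q_i=q^{(\al_i,\al_i)/2}.
\]
We regard $\K$ as a subfield of $\Q((q))$, ordered by the sign of the lowest
coefficient.

Let $U^-=U_q^-(\g)$, with generators $f_i$, and let $U^-_\Z$ be the
$\cZ$-subalgebra generated by the divided powers $f_i^{(n)}=f_i^n/[n]_i!$. For
$J\subset I$, the $f_j$ with $j\in J$ generate a subalgebra $U_J^-$. We write
$U^-_\nu$ for the weight space of weight $-\nu$; the automorphism $\Ad(t_i)$ acts on
it by $q^{-(\al_i,\nu)}$. The bar involution fixes each $f_i$ and inverts $q$. The
$\K$-linear anti-automorphism fixing each $f_i$ is denoted by $*$. Define $e_i'$ and
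$e_i^*$ by $e_i'f_j=e_i^*f_j=\delta_{ij}$ and
\[
e_i'(uv)=e_i'(u)v+\Ad(t_i)(u)\,e_i'(v),\qquad
e_i^*(uv)=u\,e_i^*(v)+e_i^*(u)\Ad(t_i)(v).
\]
Every $e_i'$ commutes with every $e_j^*$. For Kashiwara's symmetric form, normalized
by $(1,1)=1$, the operators $e_i'$ and $e_i^*$ are adjoint to left and right
multiplication by $f_i$, and $*$ is an isometry.

We use the following facts about the lower global basis $\bB$ of $U^-$ and the
crystal basis $(L(\infty),B(\infty))$. The first two are in \cite{K1,K2}. For the
third see \cite{L1} and \cite[\S3.1 and Proposition 3.20]{EK2}.
\begin{enumerate}[(K1)]
\item $\bB$ is a $\cZ$-basis of $U^-_\Z$. Its elements are bar-invariant, and
$(b,b')\in\delta_{b,b'}+q\Z[[q]]$. It lifts the basis $B(\infty)$ of
$L(\infty)/qL(\infty)$, which is the set of classes of the vectors
$\tf_{i_1}\cdots\tf_{i_l}1$.
\item $\bB^*=\bB$, and $\sum_{n\ge1}U^-_\Z f_i^{(n)}$ is spanned by a subset of $\bB$.
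\item In type $A_2$, put $x=f_1f_2-qf_2f_1$ and $x^{(m)}=x^m/[m]!$. The elements
$f_2^{(k)}x^{(m)}f_1^{(n)}$ form a basis of $U^-$ lifting $B(\infty)$, and
$x^{(m)}\in f_1^{(m)}f_2^{(m)}+f_2U^-$.
\end{enumerate}

\subsection{The module $V_\theta(\la)$}
Let $\theta$ be an involution of $I$ preserving the form on $Q$. The algebra
$\mathcal B_\theta(\g)$ has generators $E_i$, $F_i$ and commuting invertible
generators $T_i=T_{\theta(i)}$. The $E_i$ and the $F_i$ satisfy the Serre relations,
and
\begin{gather*}
T_iE_jT_i^{-1}=q^{(\al_i+\al_{\theta(i)},\al_j)}E_j,\qquad
T_iF_jT_i^{-1}=q^{-(\al_i+\al_{\theta(i)},\al_j)}F_j,\\
E_iF_j=q^{-(\al_i,\al_j)}F_jE_i+\delta_{i,j}+\delta_{\theta(i),j}T_i .
\end{gather*}
We identify $f_i$ with $F_i$. Induction on the length of a monomial $u\in U^-$ gives
\begin{equation}\label{eq:Eu}
E_iu=\Ad(t_i)(u)E_i+e_i'(u)+\Ad(t_i)\bigl(e^*_{\theta(i)}u\bigr)T_i .
\end{equation}

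Let $\la$ be a $\theta$-invariant dominant integral weight. We recall the following
from \cite[\S2.3]{EK2}. There is a unique simple module $V=V_\theta(\la)=U^-\phi$
with $E_i\phi=0$ and $T_i\phi=q^{(\al_i,\la)}\phi$. It is a quotient of the module
$U^-\phi'$ that is free over $U^-$ and whose generator satisfies the same equations.
It has a nondegenerate symmetric form with $(\phi,\phi)=1$ for which $E_i$ and $F_i$
are adjoint. It also has a bar involution, given by $\overline{u\phi}=\bar u\phi$.

Put $V_\Z=U^-_\Z\phi$. The pairing of two monomials $F_{i_1}\cdots F_{i_l}\phi$ lies
in $\cZ$, and $[n]_i!$ is a unit of $\Z((q))$. Hence $(V_\Z,V_\Z)\subset\Z((q))$.

The \emph{weight} of a monomial is its number of letters in each $\theta$-orbit, and
its \emph{depth} is its length. The weight spaces are mutually orthogonal. We write
$V_l$ for the part of depth $l$. If $I'\subset I$ is $\theta$-stable, then
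$U^-_{I'}\phi$ is a sum of weight spaces and is the corresponding module for $I'$.
We may therefore assume that \emph{$I$ is finite}.

Except in \S\ref{subsec:fixed}, \emph{$\theta$ has no fixed points}. Then
$E_iF_i=q_i^{-2}F_iE_i+1$, so each $v\in V$ has a unique expansion
$v=\sum_nF_i^{(n)}v_n$ with $E_iv_n=0$. One sets
\begin{equation}\label{eq:root}
\tE_iv=\sum_{n\ge1}F_i^{(n-1)}v_n,\qquad \tF_iv=\sum_{n\ge0}F_i^{(n+1)}v_n .
\end{equation}
For a word $w=(i_1,\dots,i_l)$ we write $\tF_w=\tF_{i_1}\cdots\tF_{i_l}$.

\begin{lem}\label{lem:lift}
A bar-invariant element of $V_\Z$ has the form $P\phi$, where $P$ is a combination of
monomials in divided powers with bar-invariant coefficients in $\cZ$.
\end{lem}
\begin{proof}
The ring $\cZ$ has the basis $1,q$ over $\Z[q+q^{-1}]$. So the element is
$P\phi+qP'\phi$ with $P,P'$ of the required kind. Bar-invariance gives $P'\phi=0$.
\end{proof}

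\section{Almost orthonormal bases}

\subsection{Based lattices}
Consider a finite-dimensional $\K$-space with a symmetric form and a semilinear bar
involution. A \emph{lattice} is a finitely generated bar-stable $\cZ$-submodule $\La$
with $(\La,\La)\subset\Z((q))$. A family $(x_s)$ is \emph{almost orthonormal} if
$(x_s,x_t)\in\delta_{s,t}+q\Z[[q]]$. Such a family is linearly independent. A lattice
is \emph{based} if it is spanned by an almost orthonormal family of bar-invariant
vectors; by its basis we always mean such a family. In graded spaces these notions
are applied degree by degree.

When the form is positive definite, we put $L=\{x\mid(x,x)\in\A_0\}$ and write
$x\equiv y$ for $x-y\in qL$. By the Cauchy--Schwarz inequality, $L$ is an
$\A_0$-module and $(L,L)\subset\A_0$. Orthogonal projections preserve $L$.

\begin{lem}\label{lem:based}
Let $\La$ be based, with basis $B$.
\begin{enumerate}[\rm(i)]
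\item The form on $\K\La$ is positive definite, and every almost orthonormal basis of
$\K\La$ is an $\A_0$-basis of $L$. No nonzero element of $\La\cap qL$ is
bar-invariant.
\item The set $S(\La)=\{x\in\La\mid\bar x=x,\ (x,x)\in1+q\Z[[q]]\}$ equals
$B\sqcup(-B)$.
\item A based sublattice $\La'$ is spanned by a subset of $B$. In particular
$\La\cap\K\La'=\La'$.
\item If $\La$ is an orthogonal direct sum of lattices, each summand is based.
\end{enumerate}
\end{lem}
\begin{proof}
Expand $x\ne0$ in an almost orthonormal basis. Let $m$ be the least order of a
coefficient, and let $c_s$ be the coefficients of $q^m$. Then
$(x,x)=(\sum c_s^2)q^{2m}+\cdots$. Since a bar-invariant element of $\Z[q]$ is
constant, (i) and (ii) follow. Part (ii) implies (iii).

For (iv), the components of $b\in B$ are bar-invariant. Their norms lie in $\Z[[q]]$,
with nonnegative constant terms adding up to $1$. By (i), all components but one
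vanish.
\end{proof}

\begin{lem}\label{lem:ext}
Let $\La'\subset\La$ be lattices, with $\La'$ based with basis $B'$. Let
$x\mapsto x^\nat$ be the orthogonal projection onto $(\K\La')^\perp$.
\begin{enumerate}[\rm(i)]
\item Suppose $\La=\La'+\sum_s\cZ x_s$, where $\bar x_s=x_s$ and $(x_s^\nat)$ is almost
orthonormal. Then $\La$ is based, with a basis $B'\sqcup\{x_s'\}$ such that
$x_s'\equiv x_s^\nat$.
\item If $\La$ is based with basis $B'\sqcup\{x_s\}$, then $(x_s^\nat)$ is almost
orthonormal and $x_s-x_s^\nat\in\sum_{b\in B'}q\Z[[q]]\,b$.
\end{enumerate}
\end{lem}
\begin{proof}
The Gram matrix of $B'$ is invertible over $\Z[[q]]$. Hence
$x_s-x_s^\nat=\sum_bc_{s,b}b$, with $c_{s,b}\in\Z((q))$ in (i) and
$c_{s,b}\in q\Z[[q]]$ in (ii). This proves (ii). For (i), choose bar-invariant
$p_{s,b}\in\cZ$ with $c_{s,b}-p_{s,b}\in q\Z[[q]]$, and put
$x_s'=x_s-\sum_bp_{s,b}b$.
\end{proof}

\subsection{Modules over one or two vertices}
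Let $J\subset I$ have one or two elements. Either $J\cap\theta(J)=\emptyset$, and we
call $J$ \emph{ordinary}, or $J=\{i,\theta(i)\}$ is an \emph{orbit}. Put
$a_i=-(\al_i^\vee,\al_{\theta(i)})$.

\begin{dfn}
A \emph{$J$-module} is a graded space $M=\bigoplus_{k\ge0}M_k$ with $\dim M_k<\infty$,
together with the following data.
\begin{enumerate}[\rm(a)]
\item Operators $E_j,F_j$ $(j\in J)$ of degrees $-1,1$, satisfying the relations of
$\mathcal B_\theta(\g)$. If $J=\{i,\theta(i)\}$, these relations involve $T_i$, which
is required to act on $M_k$ by a scalar $q_i^{\kappa_k}$ with $\kappa_k\in\Z$.
\item A symmetric form for which the $M_k$ are mutually orthogonal and $E_j$ is
adjoint to $F_j$.
\item A graded bar involution commuting with the $F_j$, and a graded lattice $M_\Z$
that spans $M$ and is stable under the $F_j^{(n)}$.
\end{enumerate}
A \emph{global basis} of $M$ is a basis $B$ of the based lattice $M_\Z$ such that, for
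all $b\in B$ and $j\in J$, the vector $\tF_jb$ is congruent to an element of $B$. The
same definition, with all $j\in I$, applies to $V$.
\end{dfn}

If $J$ is ordinary, $V$ graded by depth is a $J$-module. If $J$ is an orbit, $V$ is an
orthogonal sum of $J$-modules: fix the weight outside $J$, and grade by the number of
letters in $J$.

The operators $\tE_j,\tF_j$ on a $J$-module are defined by \eqref{eq:root}. If
$E_ju=E_ju'=0$, then $(F_j^{(m)}u,F_j^{(n)}u')$ vanishes for $m\ne n$, and for $m=n$ it
is $(u,u')$ times an element of $1+q\Z[[q]]$. So, when the form is positive definite,
$\tE_j$ and $\tF_j$ preserve $L$ and $qL$.

We attach to each degree $k$ a \emph{standard module} with generator $\phi$. For
ordinary $J$ it is $U_J^-$, with $E_j=e_j'$ and $\phi=1$. It has a global basis by
(K1). For $J=\{i,\theta(i)\}$ it is $N_{a_i}(\kappa_k)$, provided $\kappa_k\ge0$. Here
$N_a(\kappa)$ denotes $V_\theta(\la)$ for the diagram $\{i,\theta(i)\}$ with $a_i=a$
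and $(\al_i^\vee,\la)=\kappa$. It depends only on $a$ and $\kappa$, up to the
substitution $q\mapsto q_i$, which preserves global bases.

Put
\[
H_k=M_k\cap\bigcap_{j\in J}\ker E_j,\qquad M(k)=U_J^-M_{\le k},\qquad
M(k)_\Z=U^-_{J,\Z}M_{\Z,\le k}.
\]
By \eqref{eq:Eu}, $M(k)$ is a submodule. For $h,h'\in H_k$ and $P,P'\in U_J^-$, the
commutation relations give
\begin{equation}\label{eq:prod}
(Ph,P'h')=(P\phi,P'\phi)\,(h,h'),
\end{equation}
where the first factor is computed in the standard module.

The standard module of an orbit need not be free over $U_J^-$. The following condition
says that its relations hold integrally in $M(k)/M(k-1)$. It is void for ordinary $J$.
\begin{enumerate}
\item[(R)] If $M(k)\ne M(k-1)$, then $\kappa_k\ge0$, and
$PM_{\Z,k}\subset M(k-1)_\Z$ for every $P\in U^-_{J,\Z}$ that annihilates the
generator of $N_{a_i}(\kappa_k)$.
\end{enumerate}

\begin{prop}\label{prop:levi}
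Let $M$ be a $J$-module satisfying {\rm(R)}, whose standard modules have global bases
containing $\phi$. Suppose that $M_{\Z,0},\dots,M_{\Z,k}$ are based, and fix their
bases. Then $M(k)_\Z$ is based, in all degrees.

More precisely, let $h$ run over the basis elements of degree $m\le k$ not lying in
$M(m-1)$. Their projections $h^\nat$ to $H_m$ satisfy $h^\nat\equiv h$. The map
$P\phi\mapsto Ph^\nat$, written $c\mapsto c\otimes h$, is an embedding of the standard
module commuting with the $E_j$ and $F_j$. As $c$ runs over its global basis, the
$c\otimes h$ form an almost orthonormal basis of $M(k)$, congruent term by term to a
basis of $M(k)_\Z$.
\end{prop}
\begin{proof}
We use induction on $k$, with $M(-1)=0$. The degree $k$ part of $M(k-1)_\Z$ is based,
so it is spanned by a subset of the basis of $M_{\Z,k}$. Let $h$ run over the remaining
basis elements. If there are none, then $M(k)_\Z=M(k-1)_\Z$.

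Otherwise, $H_k$ is the orthogonal complement of $M(k-1)_k=\sum_jF_jM_{k-1}$ in $M_k$.
By Lemma \ref{lem:ext}(ii), the $h^\nat$ form an almost orthonormal basis of $H_k$, and
$h^\nat\equiv h$. For each $c$ choose a bar-invariant $P_c\in U^-_{J,\Z}$ with
$P_c\phi=c$; for an orbit this is possible by Lemma \ref{lem:lift}. Condition (R) gives
\[
M(k)_\Z=M(k-1)_\Z+\sum_{c,h}\cZ\,P_ch .
\]
We have $P_c(h-h^\nat)\in M(k-1)$. Also $P_ch^\nat$ is orthogonal to $M(k-1)$, by
adjunction. So $P_ch^\nat$ is the projection of the bar-invariant vector $P_ch$ to
$M(k-1)^\perp$. These projections are almost orthonormal by \eqref{eq:prod}, and
Lemma \ref{lem:ext}(i) applies.

In particular $M(k)$ is positive definite. Then \eqref{eq:prod} shows that
$P\phi\mapsto Ph^\nat$ is well defined and injective. It commutes with the $E_j$ by
\eqref{eq:Eu}.
\end{proof}

For $J=\{j\}$ the vectors $c\otimes h$ are the $F_j^{(n)}h^\nat$. In particular, if
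$M_\Z$ is based, then $\tF_j$ maps $S(M_\Z)$ into itself modulo $qL$.

\begin{lem}\label{lem:top}
Let $J$ be an orbit, and $M$ a $J$-module with a global basis. Then $M$ satisfies
{\rm(R)}. If $M_0\ne0$ is one-dimensional, then $N_{a_i}(\kappa_0)$ has a global basis.
\end{lem}
\begin{proof}
We first show that $M(k)_\Z$ is based, by induction on the degree $m$. This is clear
for $m\le k$. For $m>k$,
\[
M(k)_{\Z,m}=\sum_{j\in J}\ \sum_{n\ge1}F_j^{(n)}M(k)_{\Z,m-n}.
\]
Each inner sum is based, by Proposition \ref{prop:levi} for the $\{j\}$-module $M(k)$.
So each is spanned by a subset of the basis of $M_\Z$, and hence so is their sum. It
follows that $M(k)\cap M_\Z=M(k)_\Z$.

We have $M_k=H_k\oplus M(k-1)_k$. Suppose $0\ne h\in H_k$. The vector
$F_ih-q_i^{\kappa_k}F_{\theta(i)}h$ has norm $(1-q_i^{2\kappa_k})(h,h)$, so
$\kappa_k\ge0$. If $P\phi=0$ in $N_{a_i}(\kappa_k)$, then $PH_k=0$ by \eqref{eq:prod}.
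For $P\in U^-_{J,\Z}$ this gives $PM_{\Z,k}\subset M(k-1)\cap M_\Z=M(k-1)_\Z$, which is
(R).

Finally, let $h$ be the basis element in $M_0$. The map $P\phi\mapsto Ph$ identifies
$N_{a_i}(\kappa_0)$ with $M(0)$. It respects the lattices and the bar involutions, and
it multiplies the form by $(h,h)\in1+q\Z[[q]]$. The basis elements lying in $M(0)$ form
a global basis of it.
\end{proof}

\subsection{Signed bases of $V$}
Put $W_i=\sum_{n\ge1}F_i^{(n)}V_\Z$, so that $V_{\Z,l}=\sum_iW_{i,l}$ for $l>0$.

\begin{lem}\label{lem:signed}
\leavevmode
\begin{enumerate}[\rm(i)]
\item If $V_{\Z,k}$ is based for all $k<l$, then $W_{i,l}$ is based. Every element of
$S(W_{i,l})$ is congruent to $\tF_ix$ for some $x\in S(V_{\Z,l-1})$.
\item If $V$ is positive definite and $V_\Z\cap qL$ contains no nonzero bar-invariant
vector, then $V_\Z$ is based.
\item Suppose $V_\Z$ is based, and put
\[
B=\{x\in S(V_\Z)\mid x\equiv\tF_w\phi\ \text{for some word $w$}\}.
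\]
Then $S(V_\Z)=B\cup(-B)$. The module $V$ has a global basis if and only if
$B\cap(-B)=\emptyset$. In that case $B$ is the only global basis containing $\phi$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) is Proposition \ref{prop:levi} for $J=\{i\}$.

For (ii) we use induction on the depth $l$. Let $x\in S(W_{i,l})$ and
$y\in S(W_{j,l})$. Then $(x,y)\in\Z((q))$. By the Cauchy--Schwarz inequality it lies
in $\Z[[q]]$ and has constant term $0$ or $\pm1$. In the latter case $x\mp y$ is a
bar-invariant element of $V_\Z\cap qL$, so $x=\pm y$. Thus $\bigcup_iS(W_{i,l})$, taken
modulo sign, is almost orthonormal. It spans $V_{\Z,l}$.

For (iii), Lemma \ref{lem:based}(iii) gives $S(V_{\Z,l})=\bigcup_iS(W_{i,l})$ for
$l>0$. So $S(V_\Z)=B\cup(-B)$, by (i) and induction. The set $B$ is stable under the
$\tF_i$ modulo $qL$, and a global basis containing $\phi$ must contain $B$. The
remaining assertions follow.
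\end{proof}

\section{Reduction to one orbit}

\subsection{Induced modules}
Let $J=\{i,\theta(i)\}\subset I$ and $N=N_{a_i}(\kappa)$. Put
\[
X=U^-\otimes_{U_J^-}N,
\]
with the bar involution $\overline{u\otimes n}=\bar u\otimes\bar n$ and with
$X_\Z=U^-_\Z\cdot(1\otimes N_\Z)$. Take any $\theta$-invariant dominant integral $\la$
with $(\al_i^\vee,\la)=\kappa$. Then $X$ is the quotient of $U^-\phi'$ by $U^-R$, where
$R$ is the kernel of $U_J^-\phi'\to N$. By \eqref{eq:Eu}, the operators $E_j,F_j,T_j$
$(j\in J)$ descend to $X$. Since $U_J^-\phi\cong N$ inside $V_\theta(\la)$, there is a
surjection $X\to V_\theta(\la)$. It commutes with these operators and maps $X_\Z$ onto
$V_\Z$.

Write $X=\bigoplus_\mu X_\mu$, where $\mu\in\bigoplus_{k\notin J}\Z_{\ge0}\al_k$ records
the letters outside $J$. We grade $X_\mu$ by the number of letters in $J$.

\begin{prop}\label{prop:ind}
If $N$ has a global basis, then each $X_\mu$, with a suitable form, is a $J$-module with
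a global basis.
\end{prop}
\begin{proof}
\emph{The form.} Let $Y=\bigcap_{j\in J}\ker e_j^*$. It is the orthogonal complement of
$\sum_{j\in J}U^-f_j$ in $U^-$. For $y\in Y$ and $P\in U_J^-$ we have
$e_j^*(yP)=y\,e_j^*(P)$, and therefore $(yP,y'P')=(y,y')(P,P')$. Together with
$U^-=Y\oplus\sum_jU^-f_j$, this shows that multiplication $Y\otimes U_J^-\to U^-$ is
bijective. So $X=Y\otimes N$, and we give it the product form. For $j\in J$,
\begin{equation}\label{eq:ten}
\begin{aligned}
F_j(y\otimes n)&=\bigl(f_jy-\Ad(t_j)(y)f_j\bigr)\otimes n+\Ad(t_j)(y)\otimes F_jn,\\
E_j(y\otimes n)&=e_j'(y)\otimes n+\Ad(t_j)(y)\otimes E_jn .
\end{aligned}
\end{equation}
Both $f_jy-\Ad(t_j)(y)f_j$ and $e_j'(y)$ lie in $Y$, and these two operators on $Y$ are
adjoint. Hence $E_j$ and $F_j$ are adjoint on $X$.

\emph{The basis.} From now on, let $y$ run over the elements of $\bB$ outside
$\sum_{j\in J}U^-f_j$, with projections $y^\nat\in Y$. By (K2) and
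Lemma \ref{lem:ext}(ii), the $y^\nat$ form an almost orthonormal basis of $Y$. Moreover
$y-y^\nat$ is a $q\Z[[q]]$-combination of elements of
$\sum_{j\in J,\,n\ge1}U^-_\Z f_j^{(n)}$.

Let $X^k=U^-_\Z\cdot(1\otimes N_{\Z,\ge k})$. It spans $Y\otimes N_{\ge k}$, and it
vanishes in a given degree for large $k$. By (K2),
\[
X^k=X^{k+1}+\sum_{y,c}\cZ\,(y\otimes c),
\]
where $c$ runs over the global basis of $N$ in degree $k$. The vector $y\otimes c$ is
bar-invariant, and $y\otimes c-y^\nat\otimes c$ lies in the $\Z((q))$-span of $X^{k+1}$.
By descending induction on $k$, $X^k$ lies in the $\Z((q))$-span of the almost
orthonormal vectors $y^\nat\otimes c$, so it is a lattice. A second descending
induction, using Lemma \ref{lem:ext}(i), shows that $X_\Z$ is based, with a basis
congruent to $\{y^\nat\otimes c\}$.

\emph{The signs.} Fix $j\in J$ and $c$. By Proposition \ref{prop:levi} for $\{j\}$, we
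have $c\equiv F_j^{(n)}u$, where $E_ju=0$ and every $F_j^{(m)}u$ is congruent to an
element of the global basis of $N$. By \eqref{eq:ten}, the map
\[
Y\otimes\K[F_j]u\longrightarrow Y\,\K[f_j]\subset U^-,\qquad
y^\nat\otimes F_j^{(m)}u\longmapsto y^\nat f_j^{(m)},
\]
intertwines $(E_j,F_j)$ with $(e_j',f_j)$. It takes one almost orthonormal basis to
another.

Now $(y^\nat f_j^{(m)})^*=\tf_j^m\bigl((y^\nat)^*\bigr)\equiv\tf_j^m(y^*)$. By (K1) and
(K2), the classes of the $y^\nat f_j^{(m)}$ therefore form a subset of $B(\infty)$. This
subset is stable under $\tf_j$, because both $B(\infty)$ and $Y\,\K[f_j]$ are. Hence
$\tF_j(y^\nat\otimes c)$ is congruent to some $y'^{\,\nat}\otimes c'$.
\end{proof}

\begin{cor}\label{cor:frame}
Suppose that $N_a(0)$ has a global basis. Then so does $N_a(\kappa)$ for every
$\kappa\ge0$. Moreover, for any $V_\theta(\la)$ and any orbit $J=\{i,\theta(i)\}$ with
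$a_i=a$, the $J$-modules making up $V_\theta(\la)$ satisfy {\rm(R)}.
\end{cor}
\begin{proof}
Enlarge the diagram $\{i,\theta(i)\}$ by two vertices $k,\theta(k)$ with the same root
length. Set $(\al_i^\vee,\al_k)=(\al_{\theta(i)}^\vee,\al_{\theta(k)})=-\kappa$, and add
no other edges. Apply Proposition \ref{prop:ind} with $N=N_a(0)$. The degree zero part
of $X_{\al_k}$ is spanned by $f_k\otimes\phi$, on which $T_i$ acts by $q_i^\kappa$. By
Lemma \ref{lem:top}, $N_a(\kappa)$ has a global basis.

For the second assertion, apply Proposition \ref{prop:ind} to the given $I$, with
$\kappa=(\al_i^\vee,\la)$. Each $X_\mu$ satisfies (R), by Lemma \ref{lem:top}. This
condition passes to direct sums, and to quotients equipped with the image lattice.
\end{proof}

\subsection{Gluing}

\begin{thm}\label{thm:glue}
Suppose that $N_{a_i}(0)$ has a global basis for every $i\in I$. Then $V=V_\theta(\la)$
has a global basis $B$ containing $\phi$, for every $\la$. For any $J$ with one or two
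elements, $B$ is congruent term by term to the family $\{c\otimes h\}$ of
Proposition \ref{prop:levi}, formed with $h\in B$.
\end{thm}
\begin{proof}
By Corollary \ref{cor:frame}, Proposition \ref{prop:levi} applies to $V$ for every $J$
with one or two elements. When $J$ is an orbit we apply it to each summand, using
Lemma \ref{lem:based}(iv).

We show by induction on $l$ that $V_{\Z,l}$ is based. The case $l=0$ is clear. Let
$l>0$. Proposition \ref{prop:levi} for $J=\{i,j\}$ shows that $W_{i,l}+W_{j,l}$ is
based. Its set $S(W_{i,l}+W_{j,l})$ contains both $S(W_{i,l})$ and $S(W_{j,l})$. So any
two elements $x,y$ of $\bigcup_iS(W_{i,l})$ satisfy either $x=\pm y$ or
$(x,y)\in q\Z[[q]]$. This union spans $V_{\Z,l}$, which is therefore based.

Let $B$ be as in Lemma \ref{lem:signed}(iii). Suppose $B\cap(-B)\neq\emptyset$, and let
$l$ be the least depth at which this happens. Then $l>0$, and
$\tF_ib\equiv-\tF_jb'$ for some $i,j\in I$ and some $b,b'\in B$ of depth $l-1$. Apply
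Proposition \ref{prop:levi} to $J=\{i,j\}$, using $B$ as the basis in depths below $l$.

Every $c$ is congruent to $\tF_w\phi$ for a word $w$ in $J$, by (K1) or
Lemma \ref{lem:signed}(iii). Hence $c\otimes h\equiv\tF_wh$ is congruent to an element
of $B$. By the minimality of $l$, we get $b\equiv c\otimes h$ and
$b'\equiv c'\otimes h'$ for some $c,h,c',h'$, with no signs. Therefore
\[
\tF_ib\equiv c_1\otimes h,\qquad \tF_jb'\equiv c_2\otimes h',
\]
where $c_1\equiv\tF_ic$ and $c_2\equiv\tF_jc'$ belong to the global bases of the
standard modules. Two members of an almost orthonormal family cannot be opposite modulo
$qL$. This contradiction shows that $B$ is a global basis. The congruence
$c\otimes h\equiv\tF_wh$ also gives the last assertion.
\end{proof}

\section{The case of one orbit}

\subsection{The cases $a=0$ and $a=1$}

\begin{prop}\label{prop:01}
The modules $N_0(0)$ and $N_1(0)$ have global bases.
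\end{prop}
\begin{proof}
In $N_0(0)$ the vector $F_i\phi-F_{\theta(i)}\phi$ has positive depth and is killed by
$E_i$ and $E_{\theta(i)}$, so it is zero. The operators $F_i$ and $F_{\theta(i)}$
commute, so they are equal, and then so are their adjoints. The vectors $F_i^{(n)}\phi$
form a global basis.

The module $N_1(0)$ is the sum of the weight spaces supported on $\{\pm1\}$ in
$V_\theta(0)$ for $\mathfrak{gl}_\infty$, where $I$ is the set of odd integers and
$\theta(i)=-i$. By \cite[Theorem 4.15 and Lemma 2.17]{EK2}, the form is $\A_0$-valued on
$L_\theta(0)$, and $B_\theta(0)$ is an orthonormal basis of
$L_\theta(0)/qL_\theta(0)$. So the form is positive definite, $L=L_\theta(0)$, and no
two vectors $\tF_w\phi$ are opposite modulo $qL$. By \cite[Theorem 5.5]{EK2}, some
bar-invariant $\A_0$-basis of $L$ is also a $\Q[q,q^{-1}]$-basis of $\Q V_\Z$. So
$V_\Z\cap qL$ has no nonzero bar-invariant vector. Now apply
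Lemma \ref{lem:signed}(ii) and (iii).
\end{proof}

\subsection{An estimate for cuspidal vectors}\label{subsec:cusp}
Let $\gamma\colon Q\to\Z$ be linear, with $\gamma\circ\theta=-\gamma$. For a word
$w=(j_1,\dots,j_m)$, put $\wt w=\sum_k\al_{j_k}$, $\gamma(w)=\gamma(\wt w)$ and
$f_w=f_{j_1}\cdots f_{j_m}$. Put also $E_w=E_{j_m}\cdots E_{j_1}$, and define $e'_w$ and
$e^*_w$ in the same way. Let
\begin{align*}
\cI&=\sum_{\gamma(\nu)<0}U^-_\nu V,&
C=\cI^\perp&=\{v\mid E_wv=0\text{ if }\gamma(w)<0\},\\
\cJ&=\sum_{\nu\ne0,\ \gamma(\nu)\ge0}U^-U^-_\nu,&
C^-=\cJ^\perp&=\{u\mid e_w^*u=0\text{ if }w\ne\emptyset,\ \gamma(w)\ge0\}.
\end{align*}
All four spaces are graded by weight. For weight vectors $u\in U^-$ and $v\in V$,
iterating \eqref{eq:Eu} gives
\begin{equation}\label{eq:mackey}
E_w(uv)=\sum q^{m(w_1,w_2,w_3)}\,\bigl(e'_{w_1}e^*_{\theta(w_3)}u\bigr)\,E_{w_2}v .
\end{equation}
The sum is over the ways of dividing $w$ into three complementary subwords. The
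exponents are integers, and the exponent is $0$ when $w_1=w$.

\begin{lem}\label{lem:cusp}
Suppose that $V_\Z$ is based. Let $z\in V_{\Z,l}$ be bar-invariant, and suppose that its
orthogonal projection $z^\nat$ to $C$ lies in $qL$. Then $z^\nat=0$.
\end{lem}
\begin{proof}
Order the pairs $p(\nu)=(\gamma(\nu),\operatorname{ht}\nu)$ lexicographically. We first
prove that
\begin{equation}\label{eq:iso}
(uv,u'v')=(u,u')(v,v')\qquad(u,u'\in C^-,\ v,v'\in C).
\end{equation}
Take weight vectors $u\in C^-\cap U^-_\nu$ and $v\in C$, and consider a nonzero term of
\eqref{eq:mackey}. It has the following properties.
\begin{itemize}
\item $\gamma(w_2)\ge0$, since $v\in C$.
\item Either $w_3$ is empty or $\gamma(w_3)>0$, since $e^*_{\theta(w_3)}u\ne0$.
\item Either $\wt w_1=\nu$ or $\gamma(w_1)>\gamma(\nu)$. Indeed $e'_{w_1}u\neq0$, so
$(u,f_{w_1}f_{w'})\ne0$ for some word $w'$. This word is empty or has $\gamma(w')<0$.
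\end{itemize}
If $p(\wt w)\le p(\nu)$, these properties force $w_1=w$ and $\wt w=\nu$. Thus
$E_w(uv)=(u,f_w)v$ for all such $w$. This proves \eqref{eq:iso} for $u'\in U^-_{\nu'}$
with $p(\nu')\le p(\nu)$, and the other case follows by symmetry.

Suppose now that $z^\nat\ne0$. Choose elements $u_s\in\bB$, say $u_s\in U^-_{\nu_s}$,
whose projections $u_s^\nat$ form a basis of $C^-$. One of them is $1$. Complete $z$ by
basis elements of $V_\Z$ to a family $(v_t)$ whose projections $v_t^\nat$ form a basis
of $C$.

Put $V^{<p}=\sum_{p(\nu)<p}U^-_\nu V$. The definitions of $\cI$ and $\cJ$ give
\[
U^-_\nu\,\cI+(\cJ\cap U^-_\nu)V\subset V^{<p(\nu)}.
\]
Consequently
\begin{equation}\label{eq:tri}
u_sv_t-u_s^\nat v_t^\nat\in V^{<p(\nu_s)},\qquad
U^-_\nu V\subset(C^-\cap U^-_\nu)\,C+V^{<p(\nu)} .
\end{equation}
Only finitely many $\nu$ contribute in depth $l$. By the second inclusion and induction
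on $p$, the space $V^{<p}$ is spanned in depth $l$ by the $u_s^\nat v_t^\nat$ with
$p(\nu_s)<p$. By \eqref{eq:iso} these vectors are linearly independent. So the
$u_s^\nat v_t^\nat$ of depth $l$ form a basis of $V_l$. By \eqref{eq:tri}, the $u_sv_t$
of depth $l$ are obtained from them by a unitriangular matrix.

The two families therefore have the same nonzero determinant $\Delta$ with respect to
the basis of $V_{\Z,l}$. The $u_sv_t$ are bar-invariant and lie in $V_\Z$, so
$\Delta\in\cZ$ and $\bar\Delta=\Delta$. By \eqref{eq:iso}, all the $u_s^\nat v_t^\nat$
lie in $L$, and one of them, namely $z^\nat$, lies in $qL$. So $\Delta\in q\A_0$. A
bar-invariant Laurent polynomial in $q\A_0$ is zero, and we have a contradiction.
\end{proof}

\subsection{Contraction of two edges}
Fix $a\ge2$. Let $I=\{1,2,3,4\}$ and $\theta(j)=5-j$, with $(\al_j,\al_j)=2$ and
\begin{gather*}
(\al_1,\al_2)=(\al_2,\al_3)=(\al_3,\al_4)=-1,\\
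(\al_1,\al_4)=1-a,\qquad(\al_1,\al_3)=(\al_2,\al_4)=0.
\end{gather*}
The two orbits have $a_1=a-1$ and $a_2=1$. The elements $\beta=\al_1+\al_2$ and
$\theta\beta=\al_3+\al_4$ satisfy $(\beta,\beta)=2$ and $(\beta,\theta\beta)=-a$.

\begin{prop}\label{prop:contr}
If $V=V_\theta(0)$ for this diagram has a global basis, then so does $N=N_a(0)$.
\end{prop}
\begin{proof}
Let $B$ be the global basis of $V$ containing $\phi$. We denote the vertices of the
diagram of $N$ by $i$ and $\theta(i)$.

\emph{Step 1: an embedding of $N$ in $V$.} Put
\[
x=F_1F_2-qF_2F_1,\quad x'=F_3F_4-qF_4F_3,\quad
D=\frac{E_2E_1}{1-q^2},\quad D'=\frac{E_4E_3}{1-q^2},
\]
and $T=T_1T_2$. We have
\begin{equation}\label{eq:der}
e_1'x=(1-q^2)f_2,\qquad e_2^*x=(1-q^2)f_1,
\end{equation}
and all the other $e_j'$ and $e_j^*$ kill $x$. The same holds for $x'$, with $(3,4)$ in
place of $(1,2)$. Since $(\al_1,\al_3)=0$, formula \eqref{eq:Eu} gives
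\begin{align*}
E_jx&=q^{-(\al_j,\beta)}xE_j+(1-q^2)(\delta_{j,1}F_2+\delta_{j,3}F_1T_2),\\
E_jx'&=q^{-(\al_j,\theta\beta)}x'E_j+(1-q^2)(\delta_{j,3}F_4+\delta_{j,1}F_3T_1).
\end{align*}
So $x$ and $x'$ preserve both $\ker E_2$ and $\ker E_4$. Applying $E_2$ and $E_4$ to
these identities, we find
\begin{equation}\label{eq:rel}
\begin{aligned}
Dx&=q^{-2}xD+1,&\quad Dx'&=q^ax'D+T&&\text{on }\ker E_2,\\
D'x'&=q^{-2}x'D'+1,&\quad D'x&=q^axD'+T&&\text{on }\ker E_4.
\end{aligned}
\end{equation}
Conjugation by $T$ multiplies $x$ and $x'$ by $q^{a-2}$. These are the commutation
relations of $E_i,E_{\theta(i)},F_i,F_{\theta(i)},T_i$ on $N$.

Let $N'\subset\ker E_2\cap\ker E_4$ be the span of the monomials in $x,x'$ applied to
$\phi$. It is stable under $D$ and $D'$, by \eqref{eq:rel}. The adjoint of $x$ is
$E_2E_1-qE_1E_2$, which equals $(1-q^2)D$ on $N'$; likewise for $x'$. Hence, for
noncommutative polynomials $P,P'$ homogeneous of degree $l$,
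\[
\bigl(P(x,x')\phi,\,P'(x,x')\phi\bigr)_V
=(1-q^2)^l\bigl(P(F_i,F_{\theta(i)})\phi,\,P'(F_i,F_{\theta(i)})\phi\bigr)_N .
\]
The form on $V$ is positive definite and the form on $N$ is nondegenerate. We therefore
get a linear isomorphism $\iota\colon N\to N'$ taking
$E_i,E_{\theta(i)},F_i,F_{\theta(i)}$ to $D,D',x,x'$. It follows that $N$ is positive
definite, and that $\iota$ preserves and reflects membership in $L$ and in $qL$.

\emph{Step 2: $N_\Z$ is based.} Put $\gamma(\al_1)=\gamma(\al_3)=1$ and
$\gamma(\al_2)=\gamma(\al_4)=-1$. Then $\gamma\circ\theta=-\gamma$.

We claim that $x$ and $x'$ preserve $C$. In \eqref{eq:mackey} with $u=x$, it follows from
\eqref{eq:der} that a nonzero term has $w_1\in\{\emptyset,(1),(1,2)\}$ and
$\theta(w_3)\in\{\emptyset,(2),(2,1)\}$. So $\gamma(w_1)\ge0$ and $\gamma(w_3)\ge0$,
whence $\gamma(w_2)\le\gamma(w)$. This proves the claim for $x$, and the proof for $x'$
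is the same. Since $\phi\in C$, we get $N'\subset C$.

Let $n\in N_\Z\cap qL$ be bar-invariant; we may assume it is homogeneous. Write it as in
Lemma \ref{lem:lift}. In this expression replace $F_i^{(m)}$ by $F_1^{(m)}F_2^{(m)}$ and
$F_{\theta(i)}^{(m)}$ by $F_3^{(m)}F_4^{(m)}$. The result is a bar-invariant vector
$z\in V_\Z$. By (K3), $z-\iota(n)$ is a sum of vectors $uF_2v$ and $uF_4v$ with
$u\in U^-_\nu$ and $\gamma(\nu)=0$. So $z-\iota(n)\in\cI$, and $z^\nat=\iota(n)\in qL$.
Lemma \ref{lem:cusp} gives $\iota(n)=0$, so $n=0$. By Lemma \ref{lem:signed}(ii), $N_\Z$
is based.

\emph{Step 3: the signs.} Apply the last assertion of Theorem \ref{thm:glue} to the
ordinary set $J=\{1,2\}$. (Its proof for an ordinary $J$ uses only that $B$ is a global
basis.) By (K3), the vectors
\[
x^{(m)}F_1^{(k)}h^\nat\qquad(m,k\ge0)
\]
form a basis of $\ker E_2$, and they are congruent to distinct elements of $B$. Moreover
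$D$ kills $F_1^{(k)}h^\nat$. By \eqref{eq:rel}, $\ker E_2$ is thus stable under $D$ and
$x$, and the modified root operator $\tilde x$ defined by this pair raises $m$ by one.

Consequently, if $v\in\ker E_2$ is congruent to an element of $B$, then so is
$\tilde xv$. On $N'$ we have $\tilde x\,\iota=\iota\,\tF_i$. The same argument with
$J=\{3,4\}$ applies to $\tF_{\theta(i)}$. So $\iota(\tF_w\phi)$ is congruent to an
element of $B$ for every word $w$. No two of the vectors $\tF_w\phi\in N$ can then be
opposite modulo $qL$. Lemma \ref{lem:signed}(iii) completes the proof.
\end{proof}

\begin{thm}\label{thm:orbit}
The module $N_a(0)$ has a global basis for every $a\ge0$.
\end{thm}
\begin{proof}
For $a\le1$ this is Proposition \ref{prop:01}. Let $a\ge2$. By induction, $N_{a-1}(0)$
and $N_1(0)$ have global bases. By Theorem \ref{thm:glue}, so does $V_\theta(0)$ for the
above diagram with four vertices. Now apply Proposition \ref{prop:contr}.
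\end{proof}

\section{Crystal basis and global basis of $V_\theta(\la)$}

\subsection{The existence theorem}

\begin{thm}\label{thm:main}
For every symmetrizable $\g$, every $\theta$ without fixed points and every
$\theta$-invariant dominant integral weight $\la$, assertions {\rm(i)--(iii)} of the
theorem in the introduction hold. In particular, $(L_\theta(\la),B_\theta(\la))$ is a
crystal basis, and the triple
\[
\bigl(L_\theta(\la),\ \overline{L_\theta(\la)},\ \Q V_\theta(\la)_\Z\bigr)
\]
is balanced.
\end{thm}
\begin{proof}
By Theorems \ref{thm:glue} and \ref{thm:orbit}, $V$ has a global basis $B$ containing
$\phi$. The vectors $\tF_w\phi$ lie in $L$. By Lemma \ref{lem:signed}(iii), their
classes modulo $qL$ are exactly the classes of the elements of $B$. Nakayama's lemma, in
each depth, gives $L_\theta(\la)=L$. Hence $B_\theta(\la)$ is the image of $B$, and it is
a basis of $L/qL$. The operators $\tE_i$ and $\tF_i$ preserve $L$.

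By Theorem \ref{thm:glue} with $J=\{i\}$, the set $B_\theta(\la)$ consists of the classes
of the vectors $F_i^{(m)}h^\nat$. On these vectors $\tF_i$ raises $m$ by one, while
$\tE_i$ lowers $m$ by one, or gives zero if $m=0$. This proves (i).

The set $B$ is an $\A_0$-basis of $L$ and a $\cZ$-basis of $V_\Z$. Being bar-invariant,
it is also a basis of $\overline L$ over $\overline{\A_0}$. So
$L\cap\overline L\cap\Q V_\Z=\bigoplus_{b\in B}\Q b$, and this space maps isomorphically
onto $L/qL$. This proves (ii) and the balancedness.

Finally, in depth $l$, the module $\sum_{m\ge n}F_i^{(m)}V_\Z$ coincides with
$V(l-n)_\Z$ for $J=\{i\}$. By Proposition \ref{prop:levi} and
Lemma \ref{lem:based}(iii), it is spanned by the elements of $B$ congruent to some
$F_i^{(m)}h^\nat$ with $m\ge n$. This proves (iii).
\end{proof}

The basis dual to $\{G(b)\}$ is the upper global basis. Thus the dual form of the
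conjecture, \cite[Conjecture 2.19]{EK2}, holds as well.

\subsection{Involutions with fixed points}\label{subsec:fixed}
Suppose $\theta(i)=i$. If $E_iu=0$ and $T_iu=q_i^mu$, then
\[
E_iF_i^nu=q_i^{1-n}[n]_i\bigl(1+q_i^{m-2n+2}\bigr)F_i^{n-1}u .
\]
The coefficient is nonzero for $n>0$, so \eqref{eq:root} still defines $\tE_i$ and
$\tF_i$. The statement of Theorem \ref{thm:main} therefore makes sense for arbitrary
$\theta$. Part (i) below shows that it fails. Part (ii) shows that no change in the
normalization of the divided powers can provide an almost orthonormal basis in general.

\begin{prop}\label{prop:fixed}
Let $\g$ be of type $A_2$, with $(\al_i,\al_i)=2$, and let $\theta=\mathrm{id}$.
\begin{enumerate}[\rm(i)]
\item The set $B_\theta(0)$ is not a basis of $L_\theta(0)/qL_\theta(0)$.
\item If $(\al_1,\la)=1$ and $(\al_2,\la)=0$, then $V_\theta(\la)$ contains a vector of
negative norm.
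\end{enumerate}
\end{prop}
\begin{proof}
(i) Put $u=F_2F_1\phi-\frac{2}{[2]}F_1F_2\phi$. The defining relations give
\[
E_1u=0,\qquad E_2u=\frac{(1-q^2)^2}{1+q^2}\,F_1\phi\ne0 .
\]
Let $v=F_1^{(2)}F_2\phi$ and $v'=F_2F_1^{(2)}\phi$. The Serre relation gives
$F_1u=v'-v$. Since $u$ and $F_2\phi$ are nonzero and killed by $E_1$, the vectors $F_1u$
and $v$ are linearly independent. Hence so are $v$ and $v'$. The three words of this
weight give
\[
\tF_1\tF_1\tF_2\phi=v,\qquad\tF_2\tF_1\tF_1\phi=v',\qquad
\tF_1\tF_2\tF_1\phi=v'-v+\frac{2q}{1+q^2}\,v .
\]
So in this weight $L_\theta(0)$ has rank two, while $B_\theta(0)$ has three distinct
elements.

(ii) Let $T_i$ act on $\phi'$ by a parameter $z_i$. Under the substitution
$E_i=(q^{-1}-q)t_ie_i$ and $T_i=-t_i^2$, the module $U^-\phi'$ becomes a Verma module
over $U_q(\mathfrak{sl}_3)$. The Gram determinant $d_\nu(z)$ of $U^-_\nu\phi'$ is a
polynomial in $z_1,z_2$, and $d_\nu(0)>0$ by (K1). The quantum Shapovalov determinant
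formula \cite[Proposition 1.9]{DK}, normalized at $z=0$, reads
\[
\frac{d_\nu(z)}{d_\nu(0)}=\prod_{n\ge1}
\bigl(1-z_1z_2q^{4-2n}\bigr)^{k(\nu-n\al_1-n\al_2)}
\prod_{i=1,2}\bigl(1+z_iq^{2-2n}\bigr)^{k(\nu-n\al_i)},
\]
where $k$ is Kostant's partition function. Take $z=(q,1)$ and $\nu=3\al_1+3\al_2$. The
factor $1-q^{-1}$ occurs once, and all the other factors are positive. So
$d_\nu(z)<0$, and some vector of $U^-_\nu\phi'$ has negative norm. Its image in
$V_\theta(\la)$ has the same norm.
\end{proof}

\end{document}
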